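\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Second order regularity by reflection]{Global second order regularity for the vectorial $p$-Laplacian by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sciunzi, Spadaro and Vuono on the global $W^{1,2}$ regularity of $|Du|^{\gamma-1}Du$ for solutions of
$$-\dv(|Du|^{p-2}Du)=f\quad\text{in }\Omega .$$
A reflection reduces the Dirichlet and the Neumann problem to one interior estimate. The proof uses no gradient bound, no boundary integrals and no approximation of the domain.
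\end{abstract}

\maketitle

\section{Introduction}

This note concerns the fields $|Du|^{\gamma-1}Du$, where $u:\Omega\to\R^N$ is a weak solution of the $p$-Laplace system
\begin{equation}\label{system}
-\dv(|Du|^{p-2}Du)=f\quad\text{in }\Omega .
\end{equation}
Here $p>1$, $N\ge1$, and $\Omega$ is a bounded Lipschitz domain in $\R^n$, $n\ge2$. We impose either the Dirichlet condition
\begin{equation}\label{D}\tag{D}
u=0\quad\text{on }\partial\Omega
\end{equation}
or the Neumann condition
\begin{equation}\label{N}\tag{N}
\partial u/\partial\nu=0\quad\text{on }\partial\Omega .
\end{equation}

For $\gamma=p-1$ the field is the stress. Cianchi and Maz'ya \cite{CM19} showed that it belongs to $W^{1,2}(\Omega)$ if $f\in L^2(\Omega)$, $p>\frac32$ and the curvatures of $\partial\Omega$ are suitably integrable. The range $p>4-2\sqrt2$ was reached in \cite{BCDM}. For more regular $f$, Sciunzi, Spadaro and Vuono obtained a whole half-line of exponents $\gamma$. Set
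\begin{equation}\label{hp}
h(p)=\begin{cases}\dfrac{(2-p)\big(p+2\sqrt{2(p-1)}+1\big)}{(p-3)^2}&\text{if }1<p<\frac32,\\[6pt] 1&\text{if }p\ge\frac32.\end{cases}
\end{equation}
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{SSV}}]\label{main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with $\partial\Omega\in W^2X$, where $X=L^{n-1,1}$ if $n\ge3$ and $X=L\log L$ if $n=2$. Let $f\in W^{1,1}(\Omega)\cap L^q(\Omega)$ with $q>n$, and let $u$ be a weak solution of \eqref{system} subject to \eqref{D} or \eqref{N}. If $\alpha<h(p)$, then
$$|Du|^{\gamma-1}Du\in W^{1,2}(\Omega)\qquad\text{for every }\gamma\ge\frac{p-\alpha}{2}.$$
\end{theorem}

\begin{remark}\label{weaker}
For $n\ge3$ the proof below uses only that $\partial\Omega\in C^1\cap W^{2,n-1}$ and $f\in W^{1,1}\cap L^n$. Under these weaker assumptions $Du$ can be unbounded. For $p=2$, an example is $x_1\log\log(1/|x|)$ multiplied by a cut-off function.
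\end{remark}

The choice $\gamma=1$ is allowed when $p-2<h(p)$, which gives the following.

\begin{corollary}
If $1<p<3$ in Theorem \ref{main}, then $u\in W^{2,2}(\Omega)$.
\end{corollary}

We deduce Theorem \ref{main} from an interior result. Let
$$\Theta(t)=t^n\quad\text{if }n\ge3,\qquad \Theta(t)=t^2\log(1+t)\quad\text{if }n=2,$$
and let $Y$ be the space of functions $b$ such that $\Theta(|b|)$ is integrable. For a positive definite symmetric $n\times n$ matrix $A$ and $\xi\in\R^{N\times n}$, write $|\xi|_A=(\xi A:\xi)^{1/2}$.

\begin{theorem}[Local case]\label{local}
Let $U\subset\R^n$ be open. Let $A\in W^{1,1}_\loc(U)$ be a continuous field of positive definite symmetric matrices with $DA\in Y_\loc(U)$, and let $g\in BV_\loc(U)\cap Y_\loc(U)$. If $v\in W^{1,p}_\loc(U;\R^N)$ is a distributional solution of
\begin{equation}\label{systemA}
-\dv\big(|Dv|_A^{p-2}Dv\,A\big)=g\quad\text{in }U,
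\end{equation}
then $|Dv|_A^{\gamma-1}Dv\in W^{1,2}_\loc(U)$ for every $\gamma>\frac{p-h(p)}2$.
\end{theorem}

The proof in \cite{SSV} rests on the global gradient bound of \cite{CM14}, an algebraic lemma from \cite{BCDM}, curvature identities for each boundary condition, a capacitary trace inequality, and smooth approximations of $\Omega$ with controlled curvatures \cite{CM19,Ant}. It passes to the limit four times and uses the interior $C^{1,\alpha}$ theory on the way. We replace all of this by three observations and a single passage to the limit.
\begin{enumerate}
\item The boundary can be flattened by a map that preserves the normal direction and has second derivatives in $Y$. After an odd or even reflection, both boundary value problems take the form \eqref{systemA}.
\item The derivative of the source is needed only where the gradient is small. Elsewhere the source is absorbed by the Sobolev inequality, together with $DA$. This makes a gradient bound unnecessary.
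\item The threshold $h(p)$ follows from the Cauchy--Schwarz inequality and a quadratic equation.
\end{enumerate}
The only regularity theorem we use is the elementary $W^{2,2}$ estimate for uniformly elliptic systems.

Let us discuss earlier work, from which several ideas are borrowed. Testing the differentiated equation with a negative power of the gradient goes back at least to \cite{DS}; for systems see \cite{Mis,MMSV}. Lemma \ref{algebra} is due to \cite{SSV}, and our proof of it is a shortcut through the ellipsoid argument of \cite{BCDM}. Reflection of $p$-Laplace systems across smooth boundaries is classical \cite{Ham,BL}. Fermi coordinates were used in \cite{MMS} to prove the scalar case of Theorem \ref{main} in $C^3$ domains, while \cite{SV} carries the method of \cite{SSV} over to more general equations. Mollifying a boundary graph at a scale equal to the distance from it is a standard device \cite{MS}, as is the absorption of $W^{1,n}$ coefficients \cite{PdN}. Local estimates that avoid gradient bounds appear in \cite[Remark 1.3]{ISSV}, under the stronger assumption $Df\in L^{p/(p-1+\alpha)}$. That paper also uses a regularization with quadratic growth, as we do. Kim \cite{Kim} finds sharp Besov conditions on $f$ for $\frac{p-1}2<\gamma<p-1$, with boundary estimates. For a scalar degenerate equation, he also splits the test field according to the size of the gradient.

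The separate theorems of \cite{SSV} on arbitrary convex domains and on the integrability of $|Du|^{-1}$ are not treated here.

Section \ref{prelim} contains three lemmas. In Section \ref{SOE} we prove an a priori estimate, then Theorem \ref{local}, and finally Theorem \ref{main}.

\section{Notation and preliminary results}\label{prelim}

\subsection*{Notation}
The matrix $Du$ has entries $\partial_ju^\beta$, with $1\le\beta\le N$ and $1\le j\le n$, and the divergence acts on rows. The Euclidean product of matrices is denoted by a colon, and $|\cdot|$ is always the Euclidean norm. We write $n'=n/(n-1)$ and $y=(y',y_n)\in\R^{n-1}\times\R$. The positive constants $c,C$ may change from line to line.

The function $\Theta$ is increasing and convex, and $\Theta(2t)\le C\Theta(t)$. Hence $Y$ is a vector space. On bounded sets, $L^q\subset Y\subset L^n$ for $q>n$.

Note that $h(p)\le1$. Indeed, for $p<\frac32$ we have $\sqrt{h(p)}=\sqrt{2-p}/(\sqrt2-\sqrt{p-1})$, and $\sqrt{2-p}+\sqrt{p-1}\le\sqrt2$.

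\subsection*{Setting of the problem}
Let $V=W^{1,p}_0(\Omega;\R^N)$ in case \eqref{D} and $V=W^{1,p}(\Omega;\R^N)$ in case \eqref{N}. A weak solution is a function $u\in V$ such that
\begin{equation}\label{weak}
\int_\Omega|Du|^{p-2}Du:D\phi=\int_\Omega f\cdot\phi\qquad\text{for all }\phi\in V.
\end{equation}

The assumption $\partial\Omega\in W^2X$ means that near each boundary point, after a rigid motion taking that point to $0$, we have $\Omega=\{x_n>\psi(x')\}$ with $\psi$ Lipschitz and $D^2\psi\in X$. Multiplying by a cut-off function, we may take $\psi$ compactly supported in $\R^{n-1}$. Moreover $\psi\in C^1$. For $n=2$ this holds because $\psi''\in L^1$. For $n\ge3$ it is Stein's theorem \cite{St} that a function on $\R^d$ with gradient in $L^{d,1}$ is continuous. Apart from this, for $n\geq3$ we use only the inclusion $L^{n-1,1}\subset L^{n-1}$.

The first lemma explains the role of $Y$.

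\begin{lemma}\label{absorb}
For every $\delta>0$ there is $\lambda=\lambda(n,\delta)>0$ such that, if $B$ is a ball, $b\ge0$ and $|B|+\int_B\Theta(b)\le\lambda$, then
\begin{equation}\label{form}
\int_Bb^2|z|^2\le\delta\int_B|Dz|^2\qquad\text{for all }z\in W^{1,2}_0(B).
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge3$, use the H\"older and Sobolev inequalities. For $n=2$, let $z$ be scalar with $\|Dz\|_{L^2}=1$. Trudinger's inequality \cite[Theorem 7.15]{GT} states that $\int_Be^{cz^2}\le C|B|$ with absolute constants. By Young's inequality, $cz^2b^2\le e^{cz^2}+b^2\log(1+b^2)$. Hence $\int_Bb^2z^2\le C\lambda$.
\end{proof}

Next we construct the flattening map.

\begin{lemma}\label{chart}
Let $\psi\in C^1_c(\R^{n-1})$, with $D^2\psi\in L^{n-1}$ if $n\ge3$ and $D^2\psi\in L\log L$ if $n=2$. There is $\Phi\in C^1(\R^n;\R^n)$, with weak second derivatives in $Y$ near $0$, such that
\begin{equation}\label{normal}
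\Phi(y',0)=(y',\psi(y')),\qquad \partial_n\Phi(y',0)=(-\nabla\psi(y'),1).
\end{equation}
\end{lemma}

\begin{proof}
For a smooth kernel $K$ supported in the unit ball of $\R^{n-1}$, let
$$P_K\phi(y)=\int_{\R^{n-1}}\phi(y'-y_nz)K(z)\,dz .$$
This function is smooth where $y_n\ne0$. Differentiating either $\phi$ or the rescaled kernel, we find, for $i<n$,
\begin{align}
\partial_iP_K\phi&=P_K\partial_i\phi, & \partial_nP_K\phi&=-\textstyle\sum_{l<n}P_{z_lK}\partial_l\phi,\label{ruleA}\\
y_n\partial_iP_K\phi&=P_{\partial_iK}\phi, & y_n\partial_nP_K\phi&=-P_{\dv(zK)}\phi.\label{ruleB}
\end{align}
Fix an even kernel $\rho$ with integral $1$, and define
$$\Phi(y)=\big(y'-y_nP_\rho\nabla\psi(y),\ y_n+P_\rho\psi(y)\big).$$
Apply \eqref{ruleB} to the first component and \eqref{ruleA} to the second. We see that each entry of $D\Phi$ is a constant plus finitely many terms $P_K\partial_l\psi$. Such a term is continuous on $\R^n$ and equals $(\int K)\,\partial_l\psi(y')$ when $y_n=0$. Thus $\Phi\in C^1$, and \eqref{normal} holds because $\dv(z\rho)$ and $z_l\rho$ have integral zero.

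Let $\kappa=|D^2\psi|$. Differentiating $P_K\partial_l\psi$ by each of the two rules gives
\begin{equation}\label{D2Phi}
|D^2\Phi(y)|\le C\min\Big\{\frac1{|y_n|},\ \frac1{|y_n|^{n-1}}\int_{|w-y'|<|y_n|}\kappa(w)\,dw\Big\}.
\end{equation}
As $D\Phi$ is continuous across $\{y_n=0\}$, it remains to show that $\Theta(|D^2\Phi|)$ is integrable near $0$.

Let $n\ge3$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^{n-1}(\R^{n-1})$. Then
$$\int_{\R^n}|D^2\Phi|^n\le C\int_{\R^{n-1}}\int_0^\infty\min\{r^{-1},\mathcal M\kappa(y')\}^n\,dr\,dy'= C\int_{\R^{n-1}}(\mathcal M\kappa)^{n-1}<\infty .$$

Let $n=2$. Put $\Lambda=\int\kappa\log^+\kappa$ and $\mu(r)=\int_{\{\kappa>r^{-1/4}\}}\kappa$ for $0<r<1$. Then
$$\mu(r)\log\frac1r\le4\Lambda,\qquad\int_0^1\mu(r)\frac{dr}r=4\Lambda .$$
Fix $|y_2|=r<\frac12$ and split $\kappa$ at the level $r^{-1/4}$ in \eqref{D2Phi}. The lower part contributes at most $Cr^{-1/4}$. The upper part contributes a function of $y_1$ with supremum at most $C\mu(r)/r$ and integral at most $C\mu(r)$. Since $\log(1+|D^2\Phi|)\le C\log\frac1r$, we get
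$$\int_{-1}^1\Theta(|D^2\Phi|)\,dy_1\le C\Big(r^{-1/2}+\frac{\mu(r)^2}r\Big)\log\frac1r\le Cr^{-1/2}\log\frac1r+C\Lambda\frac{\mu(r)}r .$$
The right-hand side is integrable over $0<r<\frac12$.
\end{proof}

The last lemma is algebraic.

\begin{lemma}\label{algebra}
Let $\theta=p-2$ and $s>-h(p)$. Let $\omega\in\R^{N\times n}$ with $|\omega|=1$, let $H=(H^\beta_{jk})$ be symmetric in $j,k$, and set $\zeta_k=\sum_{\beta,j}\omega^\beta_jH^\beta_{jk}$. Then
$$Q:=|H|^2+(\theta+s)|\zeta|^2+\theta s|\omega\zeta|^2\ge c\,|H|^2,\qquad c=c(n,N,p,s)>0 .$$
\end{lemma}

\begin{proof}
By homogeneity and compactness it suffices to show that $Q>0$ when $H\ne0$. We may assume $\zeta\ne0$. Put $x=|\omega\zeta|^2/|\zeta|^2\in[0,1]$. By the symmetry of $H$ and the Cauchy--Schwarz inequality,
$$|\zeta|^2=\sum_{\beta,j,k}H^\beta_{jk}\,\frac{\omega^\beta_j\zeta_k+\omega^\beta_k\zeta_j}2\le|H|\,|\zeta|\sqrt{\frac{1+x}2}.$$
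Hence
$$\frac Q{|\zeta|^2}\ge\frac2{1+x}+\theta+s+\theta sx=(1+\theta)(1+s)+(1-x)\Big(\frac1{1+x}-\theta s\Big).$$
Since $\theta,s>-1$, this is positive if $\theta,s\ge0$ or if $\theta s\le\frac12$.

Otherwise $\theta=-a$ and $s=-\alpha$, with $a,\alpha\in(\frac12,1)$. In particular $p<\frac32$. Using $\frac2{1+x}+a\alpha(1+x)\ge2\sqrt{2a\alpha}$, we obtain
$$\frac Q{|\zeta|^2}\ge2\sqrt{2a\alpha}-a-(1+a)\alpha=(1+a)(\sqrt\alpha-r_-)(r_+-\sqrt\alpha),$$
where $r_\pm=\big(\sqrt{2a}\pm\sqrt{a(1-a)}\big)/(1+a)$. This is positive, because $r_+^2=h(p)>\alpha$ and $r_-^2\le r_-r_+=\frac a{1+a}<\frac12<\alpha$.
\end{proof}

\section{Second order estimates}\label{SOE}

Throughout this section we fix $\gamma>\frac{p-h(p)}2$ and set
$$\theta=p-2,\qquad s=2\gamma-p .$$
Thus $\gamma>0$ and $s>-h(p)\ge-1$. For $0<\eps<\frac12$ and $t\ge0$, let
$$T_\eps(t)=\min\{\max\{t,\eps\},1/\eps\},\qquad F_\eps(t)=\int_0^tT_\eps(r)^{p-2}r\,dr .$$
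The number $T_\eps(t)$ lies between $1$ and $t$. Therefore, for $\sigma>0$,
\begin{equation}\label{between}
\min\{t,t^\sigma\}\le T_\eps(t)^{\sigma-1}t\le\max\{t,t^\sigma\}.
\end{equation}
We begin with an estimate for the truncated system which is uniform in $\eps$.

\begin{theorem}\label{apriori}
There is $\delta=\delta(n,N,p,\gamma)\in(0,\frac12)$ with the following property. Let $B$ be a ball, and let $A$ and $g$ be smooth on $\overline B$, with $A$ symmetric and $|A-I|\le\delta$. Assume that \eqref{form} holds for $b=|DA|+|g|$. Let $v\in W^{1,2}(B;\R^N)$ be a weak solution of
\begin{equation}\label{truncated}
-\dv(\tau^{p-2}Dv\,A)=g\quad\text{in }B,\qquad\text{where }\tau=T_\eps(|Dv|_A).
\end{equation}
Then $Z=\tau^{\gamma-1}Dv$ satisfies $\|Z\|_{W^{1,2}(B')}\le C$ for every ball $B'\Subset B$. The constant depends only on $n,N,p,\gamma,B,B'$ and on an upper bound for $\|Dv\|_{L^1(B)}+\|Dg\|_{L^1(B)}$.
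\end{theorem}

\begin{proof}
The field $a(x,\xi)=T_\eps(|\xi|_A)^{p-2}\xi A$ is the gradient in $\xi$ of $F_\eps(|\xi|_A)$. For fixed $\eps$, both $F_\eps''(t)$ and $F_\eps'(t)/t$ lie between two positive constants. So $a$ is Lipschitz and strongly monotone in $\xi$, and $|D_xa|\le C|\xi|$. For such systems the method of difference quotients gives $v\in W^{2,2}_\loc(B)$; see \cite[Chapter 8]{Giu}. We use this fact only qualitatively. It shows that
$$S=\tau^\theta Dv\,A,\qquad W=\tau^sDv,\qquad Z=\tau^{\gamma-1}Dv$$
belong to $W^{1,2}_\loc(B)$. From now on, constants do not depend on $\eps$ or $\delta$.

\smallskip
\textit{Step 1. A pointwise inequality.} Let $t=|Dv|_A$, which is comparable to $|Dv|$, and let
$$H=D^2v,\qquad G=\tau^{\gamma-1}\big(|H|+|DA||Dv|\big).$$
On $E=\{\eps<t<1/\eps\}$ put $\omega=Dv/|Dv|$ and $\zeta_k=\omega:\partial_kDv$. Outside $E$ put $\omega=0$ and $\zeta=0$. We have $D\tau=0$ a.e.\ outside $E$, whereas on $E$
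$$\frac{\partial_k\tau}\tau=\frac{Dv\,A:\partial_kDv+\frac12Dv\,\partial_kA:Dv}{Dv\,A:Dv}.$$
Since $|A-I|\le\delta$, it follows that for each fixed $\sigma\in\R$
\begin{equation}\label{chain}
\partial_k(\tau^\sigma Dv)=\tau^\sigma\Big(\partial_kDv+\sigma\zeta_k\omega+O\big(\delta|H|+|DA||Dv|\big)\Big).
\end{equation}
The same expansion, with $\sigma=\theta$, holds for $\partial_kS$. In particular,
\begin{equation}\label{sizes}
|DZ|\le CG,\quad |DS|\le C\tau^{p-1-\gamma}G,\quad |DW|\le C\tau^{\gamma+1-p}G,\quad |W|=\tau^{\gamma+1-p}|Z|.
\end{equation}
With $Q$ as in Lemma \ref{algebra},
$$\sum_{\beta,j,k}\big(H^\beta_{jk}+\theta\zeta_k\omega^\beta_j\big)\big(H^\beta_{jk}+s\zeta_j\omega^\beta_k\big)=Q\ge c|H|^2 .$$
This also holds outside $E$, where $Q=|H|^2$. As $\theta+s=2\gamma-2$, we deduce from \eqref{chain} that
\begin{equation}\label{pointwise}
\begin{split}
\sum_{\beta,j,k}\partial_kS^\beta_j\,\partial_jW^\beta_k&\ge c\,\tau^{2\gamma-2}|H|^2-C\big(\delta G+|DA||Z|\big)G\\
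&\ge c\,G^2-C|DA|^2|Z|^2,
\end{split}
\end{equation}
provided $\delta$ is small enough.

\smallskip
\textit{Step 2. Testing the system.} Let $\eta\in C^\infty_c(B)$ with $0\le\eta\le1$. Differentiate \eqref{truncated} in $x_k$, test with the $k$-th column of $\eta^2W$, and sum over $k$. By \eqref{sizes} we have $|DS||W|\le CG|Z|$. So \eqref{pointwise} gives
\begin{equation}\label{tested}
c\int\eta^2G^2\le C\int\eta^2|DA|^2|Z|^2+C\int\eta|D\eta|\,G|Z|+\int\eta^2Dg:W .
\end{equation}
We split the last integral using $\chi=\min\{1,(2-\tau)^+\}$.

Where $\tau<2$ we have $t\le\tau$. Since $s>-1$, it follows that $|\chi W|\le C\chi\tau^{1+s}\le C$.

Where $\tau>1$ we have $\tau\le t$, and so $\tau^{\gamma+1-p}\le\tau^\gamma\le C|Z|$. By \eqref{sizes}, on this set $|W|\le C|Z|^2$ and $|DW|\le C|Z|G$. Finally, $D\chi$ vanishes a.e.\ outside $\{1<\tau<2\}$, and there $|W||D\chi|\le CG\le C|Z|G$.

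Integrating by parts in the term that contains $1-\chi$, we obtain
\begin{align*}
\int\eta^2Dg:W&=\int\eta^2Dg:\chi W-\int g\cdot\dv\big(\eta^2(1-\chi)W\big)\\
&\le C\|Dg\|_{L^1(B)}+C\int\eta|g||Z|\big(\eta G+|D\eta||Z|\big).
\end{align*}
Insert this in \eqref{tested} and use Young's inequality. Since $|DZ|\le CG$, we get
$$\int|D(\eta Z)|^2\le C\int b^2|\eta Z|^2+C\int|D\eta|^2|Z|^2+C\|Dg\|_{L^1(B)}.$$
If $\delta$ is small enough, \eqref{form} absorbs the first term on the right. This fixes $\delta$, and leaves
\begin{equation}\label{cacc}
\int|D(\eta Z)|^2\le C\int|D\eta|^2|Z|^2+C\|Dg\|_{L^1(B)}.
\end{equation}

\smallskip
\textit{Step 3. The cut-off term.} Take $\eta=\varphi^m$, where $\varphi\in C^\infty_c(B)$, $0\le\varphi\le1$, $\varphi=1$ on $B'$, and $m\ge2n(\gamma+1)$ is an integer. Then
$$|D\eta|^2|Z|^2\le C|\eta Z|^{2-2/m}|Z|^{2/m},$$
and $|Z|^{2n/m}\le C(1+|Dv|)$ by \eqref{between}. By H\"older's inequality with exponents $n'$ and $n$, and the embedding $W^{1,2}_0(B)\subset L^{2n'}(B)$,
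$$\int|D\eta|^2|Z|^2\le C\|D(\eta Z)\|_{L^2}^{2-2/m}\big(1+\|Dv\|_{L^1(B)}\big)^{1/n}.$$
The norm $\|D(\eta Z)\|_{L^2}$ is finite and $2-2/m<2$. Hence \eqref{cacc} bounds it as claimed, and the Poincar\'e inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
It suffices to argue near a point of $U$, which we take to be $0$. Let $L=A(0)^{1/2}$, and replace $v,g,A$ by $v(Lx)$, $g(Lx)$, $L^{-1}A(Lx)L^{-1}$. This preserves the hypotheses and the conclusion, so we may assume $A(0)=I$. Take $\delta$ from Theorem \ref{apriori} and the corresponding $\lambda$ from Lemma \ref{absorb}. Choose a ball $B$ centered at $0$ whose double satisfies $2B\Subset U$ and
$$|A-I|\le\delta\ \text{ on }2B,\qquad |2B|+\int_{2B}\Theta(|DA|+|g|)\le\lambda .$$

\smallskip
\textit{Step 1. Approximation.} Let $A_j,g_j,w_j$ be mollifications of $A,g,v$, with radii tending to $0$ and smaller than the radius of $B$. On $B$ we have $A_j\to A$ uniformly, $g_j\to g$ in $L^n$, and $w_j\to v$ in $W^{1,p}$. Moreover $\|Dg_j\|_{L^1(B)}\le|Dg|(2B)$. By Jensen's inequality and Lemma \ref{absorb}, $A_j$ and $g_j$ satisfy the hypotheses of Theorem \ref{apriori}.

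Choose $\eps_j\to0$ such that $|Dw_j|_{A_j}\le1/\eps_j$ on $B$, and define
$$\mathcal F_j(w)=\int_B\Big(F_{\eps_j}(|Dw|_{A_j})-g_j\cdot w\Big),\qquad\mathcal F(w)=\int_B\Big(\frac1p|Dw|_A^p-g\cdot w\Big).$$
The functional $\mathcal F_j$ is convex with quadratic growth. Let $v_j$ be its minimizer in $w_j+W^{1,2}_0(B)$. Then $v_j$ solves \eqref{truncated} with data $\eps_j,A_j,g_j$. Since $|F_\eps(t)-t^p/p|\le\eps^p$ for $t\le1/\eps$,
\begin{equation}\label{energy}
\mathcal F_j(v_j)\le\mathcal F_j(w_j)\longrightarrow\mathcal F(v).
\end{equation}
Let $\ell=\min\{p,2\}>1$. By \eqref{between}, $F_\eps(t)\ge(t^\ell-1)/\ell$. By the Sobolev inequality,
$$\Big|\int_Bg_j\cdot(v_j-w_j)\Big|\le C\|g_j\|_{L^n}\|Dv_j-Dw_j\|_{L^1}.$$
So \eqref{energy} implies that $v_j$ is bounded in $W^{1,\ell}(B)$. By Theorem \ref{apriori}, the fields $Z_j=T_{\eps_j}(|Dv_j|_{A_j})^{\gamma-1}Dv_j$ are bounded in $W^{1,2}_\loc(B)$.

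\smallskip
\textit{Step 2. Passage to the limit.} Along a subsequence, $v_j\to\bar v$ weakly in $W^{1,\ell}(B)$ and strongly in $L^{n'}(B)$, with $\bar v-v\in W^{1,\ell}_0(B)$. We may also assume that $Z_j\to\bar Z$ a.e., with $\bar Z\in W^{1,2}_\loc(B)$.

At a point where $Z_j$ converges, $Dv_j$ is bounded by \eqref{between}. Each of its limit points $\xi$ satisfies $|\xi|_A^{\gamma-1}\xi=\bar Z$, and this equation determines $\xi$. Hence $Dv_j$ converges a.e., necessarily to $D\bar v$, and $\bar Z=|D\bar v|_A^{\gamma-1}D\bar v$.

Fatou's lemma and \eqref{energy} now give $\mathcal F(\bar v)\le\mathcal F(v)$. In particular $D\bar v\in L^p(B)$, and so $\bar v\in v+W^{1,p}_0(B)$. By \eqref{systemA} and strict convexity, $v$ is the only minimizer of $\mathcal F$ in this class. Therefore $\bar v=v$, and $|Dv|_A^{\gamma-1}Dv=\bar Z\in W^{1,2}_\loc(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
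The exponents in the statement satisfy $\gamma>\frac{p-h(p)}2$, and $f\in Y$. Near interior points we apply Theorem \ref{local} with $A=I$. By the compactness of $\overline\Omega$, it remains to prove the conclusion near a boundary point. We take this point to be $0$, with $\psi$ as in Section \ref{prelim} and $\Phi$ as in Lemma \ref{chart}.

\smallskip
\textit{Step 1. Flattening.} Let $J=\det D\Phi$. By \eqref{normal}, both $J$ and $\partial_n(\Phi_n-\psi(\Phi'))$ equal $1+|\nabla\psi(0)|^2$ at the origin, and $\Phi_n-\psi(\Phi')$ vanishes on $\{y_n=0\}$. Hence, if $B$ is a small ball centered at $0$, then $\Phi$ is a $C^1$ diffeomorphism near $\overline B$ and maps $B^+=B\cap\{y_n>0\}$ onto $\Omega\cap\Phi(B)$. On $\overline{B^+}$ set
$$v=u\circ\Phi,\qquad A=J^{2/p}\big(D\Phi^TD\Phi\big)^{-1},\qquad g=J\,f\circ\Phi .$$
Then $(Du)\circ\Phi=Dv\,(D\Phi)^{-1}$ and $|Dv|_A=J^{1/p}|Du|\circ\Phi$. Changing variables in \eqref{weak}, we obtain
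\begin{equation}\label{half}
\int_{B^+}|Dv|_A^{p-2}Dv\,A:D\phi=\int_{B^+}g\cdot\phi .
\end{equation}
In case \eqref{N} this holds for all $\phi\in C^\infty_c(B;\R^N)$. In case \eqref{D} it holds for those $\phi$ that vanish on $\{y_n=0\}$, and $v$ has zero trace there.

The matrix $A$ is continuous and positive definite, and $|DA|\le C|D^2\Phi|\in Y$. Also $g\in Y$. Since $DJ$ and $f\circ\Phi$ are both square integrable, $g\in W^{1,1}(B^+)$.

\smallskip
\textit{Step 2. Reflection.} Let $R=\operatorname{diag}(1,\dots,1,-1)$. By \eqref{normal}, on $\{y_n=0\}$ the vector $\partial_n\Phi$ is orthogonal to $\partial_i\Phi$ for all $i<n$. Thus $RAR=A$ there. For $y_n<0$ define
$$A(y)=RA(Ry)R,\qquad v(y)=\pm v(Ry),\qquad g(y)=\pm g(Ry),$$
with the sign $+$ in case \eqref{N} and the sign $-$ in case \eqref{D}. Then $A$ is continuous on $B$, so $A\in W^{1,1}(B)$ and $DA\in Y$. Moreover $v\in W^{1,p}(B)$ and $g\in BV(B)\cap Y$.

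For any $\phi\in C^\infty_c(B;\R^N)$, the function $\phi\pm\phi\circ R$ is admissible in \eqref{half}. The substitution $y\mapsto Ry$ in the terms containing $\phi\circ R$ shows that
$$\int_B|Dv|_A^{p-2}Dv\,A:D\phi=\int_Bg\cdot\phi .$$
By Theorem \ref{local}, $Z=|Dv|_A^{\gamma-1}Dv\in W^{1,2}_\loc(B)$.

\smallskip
\textit{Step 3. Return to $u$.} On $B^+$ we have
$$\big(|Du|^{\gamma-1}Du\big)\circ\Phi=J^{(1-\gamma)/p}\,Z\,(D\Phi)^{-1}.$$
The weak gradient of the right-hand side is bounded by $C(|DZ|+|D^2\Phi||Z|)$. This is square integrable near $0$, by Lemma \ref{absorb} applied on a smaller ball with $b=|D^2\Phi|$ and with $z$ a cut-off of $Z$. Composition with the $C^1$ diffeomorphism $\Phi^{-1}$ preserves $W^{1,2}$. Hence $|Du|^{\gamma-1}Du\in W^{1,2}(\Omega\cap\mathcal U)$ for a neighbourhood $\mathcal U$ of $0$, as required.
\end{proof}

\end{document}
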